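\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\prf}{\medskip\noindent\texttt{Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Exact Light Cones of Quantum Monogamy Scores and Their Extension beyond Three Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monogamy scores of squared concurrence and of quantum discord are known to confine pure three-qubit states to cone-like regions when plotted against the generalized geometric measure (GGM). We determine the accessible regions exactly, for any choice of nodal observer. The known negative wall of the discord cone is attained only at its tip, and the true wall shows that discord is monogamous once the GGM exceeds a sharp threshold near $0.336$. We then prove that the cones persist when the nodal qubit has partners of arbitrary dimension. This rests on an extension of the Coffman-Kundu-Wootters inequality to one qubit and any number of qudits. For a qubit with two arbitrary partners in a pure state, discord violates monogamy by at most $\log_2(5/4)$ bits. Finally, we prove the GGM bound on monogamy scores for all pure states of four and five qubits, where it had been supported by numerical sampling. Five is the largest number of qubits for which the bound holds.
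\end{abstract}

\maketitle

\section{Introduction and Main Results}

Quantum correlations are a resource for communication and computation \cite{HHHH}, and they cannot be shared freely. For a bipartite measure $\mathcal Q$ and a tripartite state, this is quantified by the monogamy score
\begin{equation}
\delta_{\mathcal Q}=\mathcal Q(\rho_{A:BC})-\mathcal Q(\rho_{AB})-\mathcal Q(\rho_{AC}),
\end{equation}
in which $A$ is called the node. For qubits, the score $\delta_C$ of the squared concurrence is nonnegative, by the Coffman-Kundu-Wootters (CKW) inequality \cite{CKW,OV}. The score $\delta_D$ of quantum discord \cite{discord} takes both signs \cite{nonmono}.

Prabhu, Pati, Sen(De), and Sen \cite{PPSS} related these scores to the generalized geometric measure (GGM) $\E$ \cite{GGM}. For pure three-qubit states they obtained the ``light cones''
\begin{equation}
0\le\delta_C\le4\E(1-\E),\qquad|\delta_D|\le h(\E),
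\label{old}
\end{equation}
where $h$ is the binary entropy. Their proof for discord takes as node the party that determines the GGM, and they observed numerically that other nodes give the same cone. The walls $\pm h(\E)$ are also the ones reported in later reviews \cite{reviews}.

Several questions have remained. Bera \emph{et al.}\ \cite{Bera} proved that three-qubit states with $\delta_D\le0$ have $\E<1/2$. They found numerically that $\delta_D=0$ occurs at $\E\approx0.33$ but not above $0.35$. Kumar \emph{et al.}\ \cite{Kumar} extended the upper walls to $N$-qubit states whose GGM is attained on a single-qubit cut. They gave numerical evidence for general states with $N=4,5$, and a counterexample with $N=6$. In higher dimensions, even the wall $\delta_C\ge0$ is in question. It holds in $2\otimes2\otimes n$ \cite{OV} and fails for a qutrit node \cite{counter}. To our knowledge the case $2\otimes m\otimes n$ has been open, although the analogous inequality for negativity was recently proved by Lyu \cite{Lyu}.

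We obtain the following results.
\begin{itemize}
\item[(a)] For three qubits we find the exact set of values of each score at each $\E$ (Theorems 1, 2a, and 2b). This identifies the threshold estimated in Ref.~\cite{Bera}.
\item[(b)] The CKW inequality holds for a qubit with any number of partners of any dimension (Proposition I). Both cones in (\ref{old}) hold in $2\otimes m\otimes n$, together with stronger lower bounds on $\delta_D$ (Theorems 3a and 3b).
\item[(c)] The bound of Ref.~\cite{Kumar} holds for every pure state of four or five qubits (Theorem 4).
\end{itemize}

Sec.~\ref{measures} collects the definitions and standard facts that we use. Three qubits are treated in Sec.~\ref{three}, partners of arbitrary dimension in Sec.~\ref{qudits}, and four and five qubits in Sec.~\ref{five}. Sec.~\ref{discussion} discusses the results and what remains open.

\section{Measures of Quantum Correlation}
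\label{measures}

All systems are finite-dimensional, and entropies are in bits. A qubit state with Bloch vector $\vec r$ has $\tau\equiv4\det\rho=1-r^2$ and von Neumann entropy $f(\tau)$, where
\begin{equation}
f(\tau)=h\Big(\frac{1-\sqrt{1-\tau}}{2}\Big),\qquad f\big(4p(1-p)\big)=h(p).
\end{equation}
Since $f'(\tau)=\operatorname{artanh}(r)/(2r\ln2)$ is positive and grows with $r$, the function $f$ is increasing and strictly concave. As $f(0)=0$, it is subadditive. The function $c\mapsto f(c^2)$ is convex \cite{Wootters}, and hence $f(c^2)\le c$ on $[0,1]$.

\subsection{Concurrence}

Let $A$ be a qubit and $B$ arbitrary. The concurrence of a pure state of $AB$ is $\sqrt{\tau_A}$. For a mixed state, $C_{AB}$ is the least average concurrence over pure-state decompositions.

For a pure three-qubit state we write $x=C_{AB}^2$, $y=C_{AC}^2$, $z=C_{BC}^2$, and $t=\delta_C$. The score $t$ is nonnegative and independent of the node \cite{CKW}, so that
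\begin{equation}
\begin{gathered}
\tau_A=x+y+t,\qquad\tau_B=x+z+t,\\
\tau_C=y+z+t.
\end{gathered}
\label{ckw}
\end{equation}

\subsection{Quantum Discord}

As in Ref.~\cite{PPSS}, we use projective measurements on the partner of the node. Suppose that measuring $B$ in an orthonormal basis leaves $A$ in the state $\rho_{A|k}$ with probability $q_k$. Let $S_{A|B}$ be the minimum of $\sum_kq_kS(\rho_{A|k})$ over all bases. The discord is $D_{AB}=S_B-S_{AB}+S_{A|B}\ge0$, and it equals $S_A$ on pure states. For a pure state of $ABC$ we have $S_{AB}=S_C$ and $S_{AC}=S_B$, whence
\begin{equation}
\delta_D=S_A-S_{A|B}-S_{A|C}.
\label{dD}
\end{equation}
Measuring $C$ decomposes $\rho_{AB}$ into pure states \cite{KW}. If $A$ is a qubit, the convexity of $f(c^2)$ therefore gives
\begin{equation}
S_{A|C}\ge f(C_{AB}^2).
\label{kw}
\end{equation}
For three qubits this is an equality, because a two-qubit state of rank two has an optimal decomposition with two elements \cite{Wootters}. In that case
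\begin{equation}
\delta_D=f(x+y+t)-f(x)-f(y).
\label{dD3}
\end{equation}

\subsection{Generalized Geometric Measure}

The GGM of a pure state is one minus the largest squared Schmidt coefficient over all bipartitions \cite{GGM}. For three parties,
\begin{equation}
\E=\min\{p_A,p_B,p_C\},
\end{equation}
where $1-p_A$ is the largest eigenvalue of $\rho_A$, and so on. We call a party \emph{weakest} if it attains this minimum. If some party is a qubit, then $\E\le1/2$. Throughout, we put
\begin{equation}
g=4\E(1-\E),\qquad R=1-2\E,
\end{equation}
so that $f(g)=h(\E)$. For three qubits, $g$ is the smallest of $\tau_A,\tau_B,\tau_C$, and $R$ is the largest of $r_A,r_B,r_C$.

\section{Monogamy Scores at a Given GGM}

\subsection{Exact relation between monogamy scores and GGM for three qubits}
\label{three}

We begin with a constraint on the concurrences. It is a rearranged form of an inequality of Allen, Bucicovschi, and Meyer \cite{ABM}, and we include a short proof.

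\stmt{Lemma 1} For every pure three-qubit state and every labeling of the parties,
\begin{equation}
\tau_AC_{BC}\le\sqrt{xy}+r_A\sqrt{(\tau_A-x)(\tau_A-y)}.
\end{equation}

\prf Up to local unitaries, the state is \cite{Acin}
\[
\lambda_0\ket{000}+\lambda_1e^{i\varphi}\ket{100}+\lambda_2\ket{101}+\lambda_3\ket{110}+\lambda_4\ket{111},
\]
with $\lambda_k\ge0$. Here $C_{AB}=2\lambda_0\lambda_3$, $C_{AC}=2\lambda_0\lambda_2$, $C_{BC}=2|\lambda_2\lambda_3-e^{i\varphi}\lambda_1\lambda_4|$, and $t=4\lambda_0^2\lambda_4^2$. With $\mu=\lambda_2^2+\lambda_3^2+\lambda_4^2$, we have $\tau_A=4\lambda_0^2\mu$ and
\[
\tau_AC_{BC}-\sqrt{xy}\le(2\mu-1)\sqrt{xy}+2\lambda_1\sqrt\mu\,\sqrt{\tau_At}.
\]
Now apply the Cauchy-Schwarz inequality, noting that $(2\mu-1)^2+4\lambda_1^2\mu=r_A^2$ and $xy+\tau_At=(\tau_A-x)(\tau_A-y)$. \done

\stmt{Lemma 2} If a pure three-qubit state has $p\equiv p_A\ge R$, then
\begin{equation}
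t\ge4(1-p)\sqrt{p^2-R^2}.
\end{equation}

\prf As $p\ge\max\{\E,R\}>0$, we have $\tau_A>0$. Write $C_{AB}=\sqrt{\tau_A}\cos\beta$ and $C_{AC}=\sqrt{\tau_A}\cos\gamma$, labeling $B$ and $C$ so that $0\le\beta\le\gamma\le\pi/2$. Lemma 1 reads
\[
C_{BC}\le\cos\beta\cos\gamma+r_A\sin\beta\sin\gamma .
\]
Together with Eq.~(\ref{ckw}), this gives
\begin{align*}
r_C^2&=\cos^2\beta+r_A^2\sin^2\beta-C_{BC}^2\\
&\ge(\cos\beta\sin\gamma-r_A\sin\beta\cos\gamma)^2\\
&=\big(pu+(1-p)v\big)^2,
\end{align*}
where $u=\sin(\gamma+\beta)\ge0$, $v=\sin(\gamma-\beta)\ge0$, and we used $r_A=1-2p$. Since $p\le1/2$ and $r_C\le R$, it follows that $u+v\le R/p$. On the other hand,
\[
t/\tau_A=1-\cos^2\beta-\cos^2\gamma=-\cos(\gamma+\beta)\cos(\gamma-\beta).
\]
Therefore
\[
\frac{t^2}{\tau_A^2}=(1-u^2)(1-v^2)\ge1-(u+v)^2\ge1-\frac{R^2}{p^2}.
\]
The claim follows from $t\ge0$ and $\tau_A=4p(1-p)$. \done

Every accessible point will be realized by a state
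\begin{equation}
\begin{split}
\ket{\Phi(a,b,c,d)}={}&\sqrt a\ket{100}+\sqrt b\ket{010}\\
&+\sqrt c\ket{001}+\sqrt d\ket{111},
\end{split}
\end{equation}
with $a+b+c+d=1$. Its one-qubit marginals are diagonal, with weights $a+d$, $b+d$, and $c+d$ on $\ket1$. Wootters' formula gives $C_{AB}=2|\sqrt{ab}-\sqrt{cd}|$ and $C_{AC}=2|\sqrt{ac}-\sqrt{bd}|$, and hence $t=16\sqrt{abcd}$.

\subsubsection{Concurrence squared as the correlation measure}

Define
\begin{equation}
t_0(\E)=\begin{cases}0,&\E\le1/3,\\4\sqrt{(1-\E)^3(3\E-1)},&\E\ge1/3.\end{cases}
\end{equation}

\stmt{Theorem 1} On pure three-qubit states with GGM $\E$, the values of $\delta_C$ form exactly the interval $[t_0(\E),g]$.

\prf Let $A$ be weakest. Then $t\le\tau_A=g$, as in Ref.~\cite{PPSS}. For $\E\ge1/3$, Lemma 2 with $p=\E$ gives $t\ge t_0$. Conversely, consider $\ket\Phi$ with
\begin{equation}
\begin{gathered}
a=\E-d,\qquad b=c=(1-\E)/2,\\
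\max\{0,(3\E-1)/2\}\le d\le\E/2.
\end{gathered}
\label{path}
\end{equation}
Here $p_A=\E$ and $p_B=p_C=b+d\in[\E,1/2]$, so the GGM is $\E$ and $A$ is weakest. Along this path, $t=8(1-\E)\sqrt{d(\E-d)}$ runs from $t_0$ to $g$. \done

\noindent\textbf{Remark:} Theorem 1 is an explicit projection of the four-dimensional region of Ref.~\cite{ABM}. It quantifies the known fact that $\E>1/3$ forces $t>0$ \cite{Walter}. Bounds on $t$ in terms of $r_A^2+r_B^2+r_C^2$ are studied in Ref.~\cite{BS}.

\subsubsection{Quantum discord as the correlation measure}

Unlike the cone (\ref{old}), the exact region for discord depends on how the node is chosen. We first adopt the convention of Ref.~\cite{PPSS}. Define
\begin{equation}
\ell(\E)=h(\E)-2f\Big(\frac{g-t_0(\E)}{2}\Big).
\label{ell}
\end{equation}

\stmt{Theorem 2a} On pure three-qubit states with GGM $\E$, with a weakest party as node, the values of $\delta_D$ form exactly the interval $[\ell(\E),h(\E)]$.

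\prf Since $\tau_A=g$, Eq.~(\ref{dD3}) and the concavity of $f$ give
\[
h(\E)\ge\delta_D\ge h(\E)-2f\Big(\frac{g-t}{2}\Big)\ge\ell(\E),
\]
the last step being Theorem 1. On the path (\ref{path}) we have $x=y$, so the middle inequality is an equality, and $t$ takes every value in $[t_0,g]$. \done

We now drop the condition on the node. Put
\begin{equation}
w_\E(a)=h(a)-f(4a\E)-f\big(4a(1-\E-a)\big).
\end{equation}
This is the score of the generalized W state $\ket{\Phi(a,1-\E-a,\E,0)}$, whose GGM is $\E$ for $\E\le a\le1-2\E$. Define
\begin{equation}
L(\E)=\begin{cases}
\min\limits_{1/2\le a\le1-2\E}w_\E(a),&0\le\E\le\frac14,\\[2mm]
w_\E(1-2\E),&\frac14\le\E\le\frac13,\\[1mm]
\ell(\E),&\frac13\le\E\le\frac12.
\end{cases}
\end{equation}

\stmt{Theorem 2b} On pure three-qubit states with GGM $\E$, with an arbitrary node, the values of $\delta_D$ form exactly the interval $[L(\E),h(\E)]$.

\prf Subadditivity of $f$ in Eq.~(\ref{dD3}) gives the upper bound, $\delta_D\le f(t)\le f(g)=h(\E)$.

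\emph{Lower bound for $\E\ge1/4$.} Here $R\le1/2$. Let $p=p_A\in[\E,1/2]$. Concavity of $f$ and Lemma 2 give $\delta_D\ge G(p)$, where
\[
G(p)=h(p)-2f\Big(2(1-p)\big(p-\sqrt{[p^2-R^2]_+}\,\big)\Big)
\]
and $[s]_+=\max\{s,0\}$. For $p\le R$ we have $G=f(\tau_A)-2f(\tau_A/2)$, which decreases with $p$ because $f'$ is decreasing. For $p\ge R$, the term $h(p)$ increases, while $1-p$ and $p-\sqrt{p^2-R^2}$ do not, so $G$ increases. The minimum on $[\E,1/2]$ is thus at $p=\max\{\E,R\}$. It is $G(R)=w_\E(1-2\E)$ for $\E\le1/3$, and $G(\E)=\ell(\E)$ for $\E\ge1/3$.

\emph{Lower bound for $\E\le1/4$.} Label $B$ and $C$ so that $y\le x$, or equivalently $\tau_C\le\tau_B$. As $t\ge0$,
\[
\delta_D\ge\Gamma(x,y)\equiv f(x+y)-f(x)-f(y),
\]
and $\Gamma$ is nonincreasing in $x$ by concavity.

Suppose first that $y\le2\E$. We have $x\le1-y$, and $f(y)+f(1-y)$ increases on $[0,1/2]$. Hence
\[
\delta_D\ge\Gamma(1-y,y)\ge\Gamma(1-2\E,2\E)=w_\E(1/2)\ge L(\E).
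\]

Suppose next that $y>2\E$. Then $\tau_A\ge2y>g$, so $C$ is weakest, with $\tau_C=g$ and $r_C=R$. Since $0<y+z\le g$, we can write
\[
C_{AC}=\sqrt g\cos\alpha,\quad C_{BC}=\sqrt g\sin\theta,\quad0\le\theta\le\alpha\le\frac\pi2.
\]
Put $a=(1-\E)\cos^2\alpha$ and $b=(1-\E)\sin^2\alpha$. Then $y=4a\E$, so $a>1/2$. Lemma 1, with $C$ in the role of $A$, gives
\[
C_{AB}\le\cos\alpha\sin\theta+R\sin\alpha\cos\theta.
\]
On $[0,\alpha]$, the $\theta$-derivative of the right side is at least $\cos^2\alpha-R\sin^2\alpha=2a-R>0$. The maximum is therefore at $\theta=\alpha$, and $x\le4ab$. From $y\le x$ we get $b\ge\E$, that is, $a\le1-2\E$. Consequently
\[
\delta_D\ge\Gamma(4ab,4a\E)=w_\E(a)\ge L(\E).
\]

\emph{Attainability.} For $\E\ge1/3$ this is Theorem 2a. For $\E\le1/3$, the continuous function $w_\E$ takes the value $L(\E)$ on $[\E,1-2\E]$. Also $w_\E(\E)\ge\ell(\E)$, because the node is weakest at $a=\E$. So the generalized W states cover $[L(\E),\ell(\E)]$, and Theorem 2a covers the rest. \done

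\stmt{Corollary} The function $\ell$ has a unique zero $\E_*$ in $(0,1/2]$, and $\E_*\approx0.336$. A pure three-qubit state with GGM $\E$ and $\delta_D<0$ exists if and only if $0<\E<\E_*$. The largest GGM compatible with $\delta_D=0$ is $\E_*$.

\prf On $(0,1/3]$, we have $\ell=f(g)-2f(g/2)<0$ by strict concavity. On $[1/3,1/2]$ we have $L=\ell$, and
\[
\frac{g-t_0}{2}=\frac{2(1-\E)(1-2\E)^2}{\E+\sqrt{(1-\E)(3\E-1)}}
\]
decreases, so $\ell$ increases strictly to $\ell(1/2)=1$. The statements now follow from Theorem 2b. Substitution in Eq.~(\ref{ell}) gives $\ell(0.335)\approx-0.036$ and $\ell(0.337)\approx0.037$. \done

\subsubsection{Exact regions versus the light cones}

The exact regions differ from (\ref{old}) in three ways.
\begin{itemize}
\item[(1)] The wall $\delta_D=-h(\E)$ is never reached for $\E>0$. Indeed, $w_\E(a)>-f(4a\E)\ge-h(\E)$, and $\ell(\E)\ge f(g)-2f(g/2)>-h(\E)$. The lowest score is $L(1/4)=1-2f(1/2)\approx-0.202$, in agreement with the known maximum of the sum of two entanglements of formation \cite{eofsum}.
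\item[(2)] Both regions narrow for $\E>1/3$, and they close to a single point at $\E=1/2$.
\item[(3)] The ``velocity of light'' $|d\delta_D/d\E|$ at the tip is infinite on both sides in Ref.~\cite{PPSS}. However, $h(p)=p\log_2(e/p)+O(p^2)$ gives
\begin{equation}
\ell(\E)=-\E+O\big(\E^2\log(1/\E)\big).
\label{slope}
\end{equation}
With a weakest party as node, the true velocity on the negative side is therefore $1$.
\end{itemize}

\subsection{A nodal qubit with partners of arbitrary dimension}
\label{qudits}

Now let $A$ be a qubit, and let $B$ and $C$ have arbitrary dimensions $m$ and $n$. No closed formula for the concurrence or the discord is available, so we construct measurements directly. Write the Schmidt decomposition as
\begin{equation}
\ket\psi=\ket0_A\ket{\psi_0}_{BC}+\ket1_A\ket{\psi_1}_{BC},
\label{schmidt}
\end{equation}
with $\langle\psi_0|\psi_1\rangle=0$ and $\langle\psi_1|\psi_1\rangle=p_A$.

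We use three facts about the fidelity $\|\sqrt{\omega_0}\sqrt{\omega_1}\|_1$ of positive operators. It is the maximal overlap of their purifications \cite{Uhlmann}. It is the minimum of $\sum_k(\bra k\omega_0\ket k\bra k\omega_1\ket k)^{1/2}$ over orthonormal bases \cite{FC}. For two qubit states, its square is $(1+\vec r_0\cdot\vec r_1+\sqrt{\tau_0\tau_1})/2$ \cite{Hubner}.

\subsubsection{Monogamy of concurrence}

If $B$ distinguishes the two branches of (\ref{schmidt}) well, it can steer $A$ towards the poles of the Bloch sphere. If it does not, $C$ can steer $A$ towards the equator, as in quantum erasure \cite{EB}. The next lemma makes this trade-off precise.

\stmt{Lemma 3} For a pure state in $2\otimes m\otimes n$, there are a number $F\ge0$, a basis $\{\ket k\}$ of $B$, and a basis $\{\ket l\}$ of $C$ such that
\begin{equation}
\sum_kq_k\sqrt{\tau_k}\le F,\qquad\sum_lq_l\tau_l\le\tau_A-F^2.
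\label{tradeoff}
\end{equation}
Here $q_k$ is the probability of the outcome $k$ when $B$ alone is measured, $\tau_k=4\det\rho_{A|k}$, and similarly for $C$.

\prf Let $\omega_s=\tr_C\ket{\psi_s}\bra{\psi_s}$ for $s=0,1$, and let $T=\tr_B\ket{\psi_0}\bra{\psi_1}$. Define
\[
F=2\|\sqrt{\omega_0}\sqrt{\omega_1}\|_1=2\max_U|\tr(UT)|,
\]
where $U$ runs over unitaries on $C$, and the second equality is Uhlmann's theorem.

Measure $B$ in a basis that attains the fidelity. The matrix $q_k\rho_{A|k}$ has diagonal entries $\bra k\omega_s\ket k$, and its determinant is at most their product. This gives the first inequality.

Measure $C$ in an eigenbasis of a maximizing $U$, so that $2\sum_l|\bra lT\ket l|\ge F$. The off-diagonal entry of $q_l\rho_{A|l}$ is $\bra lT\ket l$. Hence the equatorial component of the conditional Bloch vector has mean length at least $F$. Its polar component has mean $r_A$. By convexity of the square, $\sum_lq_lr_l^2\ge F^2+r_A^2$, which is the second inequality. \done

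\stmt{Proposition I} For every state, pure or mixed, of a qubit $A$ and systems $B_1,\dots,B_\nu$ of arbitrary dimensions,
\begin{equation}
\sum_{j=1}^{\nu}C_{AB_j}^2\le C_{A:B_1\cdots B_\nu}^2.
\end{equation}

\prf For a pure state of $ABC$, the two measurements in Lemma 3 decompose $\rho_{AC}$ and $\rho_{AB}$, respectively, into pure states. Thus $C_{AC}\le F$ and
\[
C_{AB}^2\le\Big(\sum_lq_l\sqrt{\tau_l}\Big)^2\le\tau_A-F^2\le\tau_A-C_{AC}^2.
\]
The remaining steps are standard \cite{CKW,OV}. For a mixed state, take a decomposition $\{\pi_s,\phi_s\}$ that is optimal for $C_{A:BC}$. Convexity of the concurrence and the triangle inequality give
\[
\sqrt{C_{AB}^2+C_{AC}^2}\le\sum_s\pi_sC_{A:BC}(\phi_s)=C_{A:BC}.
\]
Apply this with $B=B_1$ and $C=B_2\cdots B_\nu$, and iterate. \done

\noindent\textbf{Remark:} The negativity $\N$ \cite{VW}, the sum of the moduli of the negative eigenvalues of the partial transpose, is convex. It equals half the concurrence on pure qubit-qudit states. Proposition I therefore proves, for a qubit node, the monogamy of convex-roof extended negativity proposed in Ref.~\cite{KDS}. It also gives $\sum_j\N_{AB_j}^2\le\N_{A:B_1\cdots B_\nu}^2$ for pure states. Ref.~\cite{Lyu} proves the latter for $\nu=2$ and any node dimension, and leaves larger $\nu$ open.

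\subsubsection{The light cones}

To bring in the GGM, we need to know that a large eigenvalue forces entanglement when the qubit is highly mixed.

\stmt{Lemma 4} If a state $\rho_{AB}$ in $2\otimes m$ has an eigenvalue $1-\epsilon\ge1/2$, then
\begin{equation}
\tau_A-C_{AB}^2\le4\epsilon(1-\epsilon).
\end{equation}

\prf Let $\ket\phi$ be the eigenvector, with concurrence $c$ and Bloch vector $\vec n$ on $A$, so that $|\vec n|^2+c^2=1$. Let $\{\pi_s,\phi_s\}$ be an optimal decomposition of $\rho_{AB}$, with concurrences $c_s$ and Bloch vectors $\vec r_s$. The overlap of two pure states is at most the fidelity of their marginals on $A$, and so
\[
2|\langle\phi|\phi_s\rangle|^2-1\le\vec n\cdot\vec r_s+c\,c_s.
\]
Averaging over $s$ gives
\[
0\le1-2\epsilon\le\vec n\cdot\vec r_A+c\,C_{AB}\le\sqrt{r_A^2+C_{AB}^2}.
\]
Squaring completes the proof. \done

\stmt{Theorem 3a} For every pure state in $2\otimes m\otimes n$, with the qubit as node,
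\begin{gather}
0\le\delta_C\le4\E(1-\E),\\
-\min\{h(\E),\log_2\tfrac54\}\le\delta_D\le h(\E).
\end{gather}

\prf Label the partners so that $p_C\le p_B$. Then
\begin{equation}
\tau_A-C_{AB}^2\le g.
\label{key}
\end{equation}
If $A$ is weakest, this holds because $\tau_A=g$. Otherwise $C$ is weakest, $\rho_{AB}$ has the eigenvalue $1-\E\ge1/2$, and Lemma 4 applies. The bounds on $\delta_C$ follow from (\ref{key}) and Proposition I.

Eqs.~(\ref{dD}), (\ref{kw}), and (\ref{key}), with the subadditivity of $f$, give
\[
\delta_D\le f(\tau_A)-f(C_{AB}^2)\le f(\tau_A-C_{AB}^2)\le h(\E).
\]
For the lower bounds, we combine (\ref{tradeoff}) with $f(\tau)\le\sqrt\tau$ and the concavity of $f$:
\begin{equation}
S_{A|B}\le F,\qquad S_{A|C}\le f(\tau_A-F^2).
\label{cond}
\end{equation}
As $C_{AC}\le F$, we have $S_{A|C}\le f(\tau_A-C_{AC}^2)\le S_A$. Lemma 3 also holds with $B$ and $C$ exchanged, so $S_{A|B}\le f(\tau_A-C_{AB}^2)\le h(\E)$. Hence $\delta_D\ge-h(\E)$.

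Finally, (\ref{cond}) and concavity give
\begin{align*}
\delta_D&\ge f(\tau_A)-f(\tau_A-F^2)-F\\
&\ge1-f(1-F^2)-F=2-h(s)-2s,
\end{align*}
where $s=(1+F)/2$. The concave function $h(s)+2s$ has its maximum $\log_25$ at $s=4/5$. \done

Near the tip of the cone, a different pair of measurements does better.

\stmt{Theorem 3b} For every pure state in $2\otimes m\otimes n$ in which the nodal qubit is weakest,
\begin{equation}
\delta_D\ge h(\E)-2h(\E/2)=-\E+O(\E^2).
\end{equation}

\prf Regard $\psi_0$ and $\psi_1$ as $m\times n$ matrices $M_0$ and $M_1$, with the Hilbert-Schmidt norm. We show that
\begin{equation}
S_{A|B}+S_{A|C}\le2h(\E/2)
\label{tip}
\end{equation}
for every normalized state with $\|M_1\|^2=\E$, without using the orthogonality of $M_0$ and $M_1$. By continuity we may then assume that $M_0$ has rank $\min\{m,n\}$.

We claim that there are Hermitian $X$ and $Y$ with
\begin{equation}
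M_1=XM_0+iM_0Y.
\end{equation}
Suppose that $Z$ is orthogonal to all matrices of this form, in the real inner product $\operatorname{Re}\tr(Z^\dagger\,\cdot\,)$. Then $M_0Z^\dagger$ is anti-Hermitian and $Z^\dagger M_0$ is Hermitian. These two matrices have the same nonzero eigenvalues, so both vanish. As $M_0$ has full rank, $Z=0$, which proves the claim. Since $\tr(M_0^\dagger XM_0Y)$ is real,
\begin{equation}
\|XM_0\|^2+\|M_0Y\|^2=\E.
\label{sumrule}
\end{equation}

Choose local bases in which $X$ and $Y$ are diagonal, with entries $\xi_k$ and $\eta_l$, and measure in these bases. Projecting $A$ onto the direction $\ket1-\xi_k\ket0$ shows that the smaller eigenvalue of $q_k\rho_{A|k}$ is at most the squared norm of row $k$ of $M_1-\xi_kM_0$. The smaller eigenvalue of $\rho_{A|k}$ thus has mean at most $\|M_1-XM_0\|^2=\|M_0Y\|^2$. In the same way, using column $l$ of $M_1-i\eta_lM_0$, the corresponding mean for $C$ is at most $\|XM_0\|^2$. The function $h$ is concave, and increasing on $[0,1/2]$, so (\ref{sumrule}) implies (\ref{tip}). Now use Eq.~(\ref{dD}) with $S_A=h(\E)$. \done

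\noindent\textbf{Remark:} By Eq.~(\ref{slope}), the slope in Theorem 3b is optimal. The velocity on the negative side is therefore $1$ for all $m,n\ge2$. The sum rule (\ref{sumrule}) is a form of the Fisher-information trade-off of Faist \emph{et al.}\ \cite{Faist}.

\subsection{Monogamy scores and GGM for four and five qubits}
\label{five}

Following Ref.~\cite{Kumar}, the score of a pure $N$-qubit state is minimized over nodes:
\begin{equation}
\bar\delta_{\mathcal Q}=\min_j\Big[\mathcal Q(\rho_{j:\mathrm{rest}})-\sum_{k\ne j}\mathcal Q(\rho_{jk})\Big].
\end{equation}
Besides $\bar\delta_C$ and $\bar\delta_D$, we consider the scores $\bar\delta_\N$ of the squared negativity and $\bar\delta_\Delta$ of the one-way work-deficit \cite{deficit}. The deficit $\Delta_{AB}$ is the least increase of $S_{AB}$ caused by dephasing $B$ in a basis. It equals $S_A$ on pure states. Also $\Delta_{AB}\ge D_{AB}$, because the entropy of the measurement outcomes is at least $S_B$.

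\stmt{Theorem 4} Every pure state of $N=3$, $4$, or $5$ qubits satisfies
\begin{equation}
\bar\delta_C\le g,\quad\bar\delta_\N\le g/4,\quad\bar\delta_\Delta\le\bar\delta_D\le h(\E).
\label{fivebounds}
\end{equation}
Equality holds for $\sqrt{1-\E}\ket{0\cdots0}+\sqrt\E\ket{1\cdots1}$.

\prf In the generalized Greenberger-Horne-Zeilinger (GHZ) state just displayed, all two-qubit terms vanish, which gives equality. The inequality $\bar\delta_\Delta\le\bar\delta_D$ follows from $\Delta\ge D$.

As $N\le5$, the cut that attains the GGM has a side with one or two qubits. If it has one, we take that qubit as node and drop the two-qubit terms, as in Ref.~\cite{Kumar}. Otherwise, call the two qubits $A$ and $B$, with $r_A\ge r_B$, and call the remaining qubits $K$. Both $\rho_{AB}$ and $\rho_K$ have the eigenvalue $1-\E\ge1/2$. We take $A$ as node and drop all two-qubit terms except that of $AB$.

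\emph{Concurrence.} Lemma 4 gives $\bar\delta_C\le\tau_A-C_{AB}^2\le g$.

\emph{Negativity.} In suitable local bases, the leading eigenvector of $\rho_{AB}$ is $\ket\phi=\cos\theta\ket{00}+\sin\theta\ket{11}$, with $0\le\theta\le\pi/4$. The operator
\[
W=\ket{00}\bra{11}+\ket{11}\bra{00}-\ket{01}\bra{01}-\ket{10}\bra{10}
\]
is $-2$ times the partial transpose of the singlet projector, so $\tr(W\rho_{AB})\le2\N_{AB}$. Moreover,
\[
2\ket\phi\bra\phi-\mathbb I\le\tfrac12\cos2\theta\,(\sigma_z^A+\sigma_z^B)+\sin2\theta\,W,
\]
the difference being $(1-\sin2\theta)(\ket{01}\bra{01}+\ket{10}\bra{10})$. Taking expectation values,
\[
1-2\E\le r_A\cos2\theta+2\N_{AB}\sin2\theta\le\sqrt{r_A^2+4\N_{AB}^2}.
\]
Hence $\bar\delta_\N\le\tau_A/4-\N_{AB}^2\le g/4$.

\emph{Discord.} Since $S_A\le S_B$,
\[
\bar\delta_D\le S_A-D_{AB}\le S_{AB}-S_{A|B}.
\]
The optimal measurement on $B$ has two outcomes, and each leaves $AK$ in a pure state. The right side is therefore the Holevo quantity
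\[
\chi=S(\rho_K)-\sum_{k=0,1}q_kS(\rho_{K|k}).
\]
We bound $\chi$ by purifying the ensemble (cf.\ \cite{RFZ}). Let $\ket\kappa$ be the leading eigenvector of $\rho_K$, and let $\ket{v_k}_{KK'}$ purify $\rho_{K|k}$. By applying a unitary on $K'$ to each $\ket{v_k}$, we can make both vectors $\langle\kappa|v_k\rangle$ proportional to the same unit vector $\ket e$ of $K'$. The state $\Omega=\sum_kq_k\ket{v_k}\bra{v_k}$ then has rank at most two, and
\[
\bra{\kappa e}\Omega\ket{\kappa e}=\bra\kappa\rho_K\ket\kappa=1-\E\ge1/2.
\]
So $S(\Omega)\le h(\E)$. The Holevo quantity does not increase under the partial trace over $K'$, and hence $\chi\le S(\Omega)\le h(\E)$. \done

\noindent\textbf{Remark:} All bounds in terms of $\E$ in (\ref{fivebounds}) fail for every $N\ge6$. A product of GHZ states on $3$ and $N-3$ qubits has $\E=0$ and maximal scores, as Ref.~\cite{Kumar} noted for $N=6$. That paper also reports a small fraction of four- and five-qubit samples that meet its necessary conditions for a violation. Those conditions identify the minimizing node with the least mixed qubit, whereas the proof above takes the node from the pair that attains the GGM. By Theorem 4, no such sample violates the bound on the minimized score.

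\section{Discussion}
\label{discussion}

For three qubits, the light cones of Ref.~\cite{PPSS} can be replaced by exact regions, all of which are filled by the family $\ket\Phi$. The negative wall of the discord region consists of generalized W states up to $\E=1/3$. Beyond that value a three-tangle is unavoidable, and it grows like $\sqrt{\E-1/3}$. This rapid growth explains why discord becomes monogamous so soon after the GGM exceeds that of the W state.

The cones need only the node to be a qubit, and their positive walls survive for up to five qubits but no further. We have not determined the exact negative wall for discord in $2\otimes m\otimes n$. Our results fix its slope at the tip when the node is weakest, and they place the largest violation of monogamy between $2f(1/2)-1\approx0.202$ and $\log_2(5/4)\approx0.322$ bits. Whether larger partners allow a greater violation than two qubits remains open.

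\end{document}
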